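\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}

\begin{document}

\title{Global division of cohomology classes via restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This note gives a short proof, in full generality, of the Skoda-type division theorem of Ein and Popa for cohomology classes of adjoint bundles twisted by multiplier ideals (\cite{ep} Theorem 4.1; cf.\ Theorem \ref{main} below). The idea is to divide by one section at a time. On a log-resolution, we restrict the given class to the zero locus of a general section, divide it there by induction, and lift the quotients. What remains is a multiple of that section.

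The proof in \cite{ep} starts from the injectivity theorem of Esnault and Viehweg. It extends this to nef and abundant twists, deduces torsion-freeness, and obtains a Koll\'ar vanishing theorem for higher direct images by an induction and a spectral sequence argument. The vanishing is then applied to a Koszul complex on the image of the linear series, and to a Leray spectral sequence. One may shorten this by quoting a general Koll\'ar-type vanishing theorem (cf.\ \cite{fm}), but the work is then in the theorem quoted. We know of no other route to the statement for higher cohomology. The earlier division theorems \cite{el}, \cite{siu}, and the $L^2$ theorems \cite{varolin}, \cite{kim}, \cite{jeong}, which allow more general twists, concern global sections.

The argument here needs no torsion-freeness, no Koll\'ar vanishing and no Koszul complex, and it quotes no injectivity theorem. The one lifting statement required is proved in \S3 from the Hodge decomposition of a smooth projective variety, and the induction follows it. Two further standard facts, recalled in \S2, serve only to translate the hypotheses and the conclusion in \S4. These are Kawamata's description of nef and abundant divisors and local vanishing for multiplier ideals, both of which are also used in \cite{ep}.

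The individual techniques are not new. The lifting statement is equivalent to a case of \cite{ev} 5.1, which belongs to the family of Koll\'ar's injectivity theorem \cite{kollar1}. Its proof adapts Koll\'ar's topological argument (\cite{kollar2} Chapter 9; see also \cite{fujino} \S1), using a trace from a smooth cover instead of eigensheaves on a possibly singular one. The induction is modeled on the Castelnuovo--Mumford lemma (\cite{mumford} Lecture 14), and the passage to a log-resolution follows \cite{el} and \cite{ep}. Restriction to general divisors also occurs in the proof of vanishing in \cite{ep}. Our observation is that it can be applied to the multiplication map itself, in every cohomological degree, so that the vanishing theorem is never needed.

\section{Preliminaries}

\noindent
{\bf Boundaries.}
The ground field is algebraically closed of characteristic zero, and line bundles are written additively. By a \emph{boundary} on a smooth variety we mean a $\QQ$-divisor with simple normal crossings support and coefficients in $[0,1)$. Let $\Delta$ be a boundary and $D$ a general member of a base point free linear series. By Bertini's theorem, $D$ is smooth (possibly empty or disconnected), $\Delta+cD$ is a boundary for every rational $0\le c<1$, and $\Delta_{|D}$ is a boundary on $D$.

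\medskip
\noindent
{\bf Coverings.}
If $\Gamma$ is a boundary on a smooth projective variety $Y$, Kawamata's covering lemma (\cite{positivity} 4.1.12) gives a finite surjective morphism $\pi:W\to Y$, with $W$ smooth, such that $\pi^*\Gamma$ is integral. Suppose that $M$ is a line bundle and $\sigma\in H^0(Y,rM)$ has divisor $r\Gamma$. Then we can also arrange that
\begin{equation}\label{root}
\pi^*\sigma=t^r \quad\text{for some } t\in H^0(W,\pi^*M).
\end{equation}
Indeed, if $e$ is the tautological section of $\OO_W(\pi^*\Gamma)$, then $\pi^*\sigma/e^r$ is a nowhere vanishing section of $r(\pi^*M-\pi^*\Gamma)$, so it acquires an $r$-th root on a finite \'etale cover of $W$.

\medskip
\noindent
{\bf Multiplier ideals.}
Let $\fra,\frb$ be nonzero ideal sheaves on a smooth projective variety $X$. Let $f:Y\to X$ be a common log-resolution, with $\fra\cdot\OO_Y=\OO_Y(-E)$ and $\frb\cdot\OO_Y=\OO_Y(-F)$. For an integer $k\ge0$ and $\lambda\in\QQ_+$ one has
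\begin{equation}\label{local}
R^jf_*\OO_Y(K_{Y/X}-kE-[\lambda F])=
\begin{cases}
\JJ(\fra^k\cdot\frb^\lambda) & \text{if } j=0,\\
0 & \text{if } j>0.
\end{cases}
\end{equation}
The first line defines the multiplier ideal, which does not depend on $f$. The second is local vanishing (\cite{positivity} 9.4.4).\footnote{Apply it to the ideal $\fra^{kq}\frb^{\lambda q}$ with exponent $1/q$, where $q$ is a denominator of $\lambda$.}

\medskip
\noindent
{\bf Nef and abundant divisors.}
A nef $\QQ$-divisor $P$ on a smooth projective variety is \emph{abundant} if its Iitaka and numerical dimensions agree. By \cite{kawamata} Proposition 2.1, the pullback of such a $P$ to some smooth projective birational model is $\QQ$-linearly equivalent to $g^*Q$, where $g$ is a surjective morphism to a smooth projective variety $Z$ and $Q$ is a nef and big $\QQ$-divisor on $Z$.

Given a line bundle $B$ on $X$, one calls $B\otimes\frb^\lambda$ \emph{nef and abundant} if $f^*B-\lambda F$ is so. This hypothesis enters only through the following standard perturbation (compare \cite{ev} 5.11--5.12).

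\begin{lemma}\label{boundary}
If $B\otimes\frb^\lambda$ is nef and abundant, then the common log-resolution $f$ can be chosen so that $f^*B-[\lambda F]$ is $\QQ$-linearly equivalent to a boundary.
\end{lemma}

\begin{proof}
After replacing $Y$ by a higher model, we have $f^*B-\lambda F\sim_\QQ g^*Q$ with $g:Y\to Z$ and $Q$ as above. By Kodaira's lemma there is an effective $\QQ$-divisor $G$ with $Q-G$ ample. As $Q$ is nef, $Q-\epsilon G$ is ample for all rational $0<\epsilon\le1$. Blowing up further, we may assume that $f$ is a common log-resolution and that $F+g^*G$ has simple normal crossings support. Fix $\epsilon$ so small that $\{\lambda F\}+\epsilon g^*G$ is a boundary. For $r\ge2$ sufficiently divisible, the series $|rg^*(Q-\epsilon G)|$ is base point free. If $S$ is a general member, then
$$f^*B-[\lambda F]\sim_\QQ\{\lambda F\}+\epsilon g^*G+\tfrac1rS,$$
and the right-hand side is a boundary.
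\end{proof}

\section{Lifting and division for $\QQ$-divisors}

In this section $Y$ is smooth and projective of pure dimension, but not necessarily connected.

\begin{lemma}\label{lifting}
Let $M$ be a line bundle on $Y$ with $M\sim_\QQ\Gamma$ for a boundary $\Gamma$, and let $D$ be a smooth divisor contained in the support of $\Gamma$. Then the restriction map
$$H^i(Y,K_Y+D+M)\longrightarrow H^i(D,K_D+M_{|D})$$
is surjective for every $i$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is connected and, by the Lefschetz principle and GAGA, work over $\CC$ in the classical topology. The assertion says that all the maps $H^i(K_Y+M)\to H^i(K_Y+M+D)$ are injective. By Serre duality, this means that all the maps $H^j(-M-D)\to H^j(-M)$ are surjective. So we must show that
\begin{equation}\label{zero}
H^j(Y,-M)\longrightarrow H^j(D,-M_{|D})\quad\text{is zero for every } j.
\end{equation}

Choose $r>0$ and $\sigma\in H^0(Y,rM)$ with divisor $r\Gamma$, and take $\pi:W\to Y$ and $t$ as in \eqref{root}. Define
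$$\tau:\pi_*\OO_W\longrightarrow\OO_Y(-M),\qquad \tau(h)=\operatorname{Tr}_{W/Y}(h/t).$$
A priori $\tau(h)$ is only meromorphic. In a local trivialization of $M$, its value at a general point $y$ is the sum of the numbers $h(w)/t(w)$ over $w\in\pi^{-1}(y)$, and $|t(w)|^r=|\sigma(y)|$. Hence $\tau(h)^r\sigma$ is locally bounded, so the poles of $\tau(h)$ are bounded by $\Gamma$. Since the coefficients of $\Gamma$ are less than $1$, there are no poles, and $\tau$ is well defined.

Multiplication by $t/\deg\pi$ is a right inverse of $\tau$, so $\tau$ is surjective on cohomology. By the Hodge decomposition, $H^j(W,\CC)\to H^j(W,\OO_W)$ is surjective as well. As $\pi$ is finite, it follows that $\tau$ induces a surjection
$$H^j(Y,\pi_*\CC_W)\longrightarrow H^j(Y,-M).$$
To prove \eqref{zero}, it is therefore enough to check that $\tau$ kills the stalk of $\pi_*\CC_W$ at each point $y\in D$.

Let $U$ be a small ball around $y$ on which $M$ is trivialized, and let $c$ be a locally constant function on $\pi^{-1}(U)$. Take a ball $U'\subset U$ disjoint from the branch locus and from $\Gamma$, and fix a branch of $\sigma^{1/r}$ on it. On each sheet over $U'$, the function $c/t$ is a constant multiple of $\sigma^{-1/r}$. Thus the holomorphic function $\tau(c)^r\sigma$ is constant on $U'$, and hence on $U$. It vanishes at $y$ because $\sigma$ does, so $\tau(c)=0$.
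\end{proof}

We can now carry out the division.

\begin{proposition}\label{division}
Let $N$ be a line bundle on $Y$ which is $\QQ$-linearly equivalent to a boundary $\Delta$. Let $A$ be a line bundle generated by a subspace $V\subseteq H^0(Y,A)$ of dimension $p$. Then the multiplication map
$$V\otimes H^i(Y,K_Y+(m-1)A+N)\longrightarrow H^i(Y,K_Y+mA+N)$$
is surjective for all $i\ge0$ and $m\ge p+1$.
\end{proposition}

\begin{proof}
We use induction on $p$. Let $D$ be the divisor of a general $s\in V$. If $D$ is empty, as happens when $p=1$, then multiplication by $s$ is already an isomorphism. So assume that $D\ne\emptyset$; then $p\ge2$ and $m\ge3$. Write
$$H_k(Y)=H^i(Y,K_Y+kA+N),\qquad H_k(D)=H^i(D,K_D+kA_{|D}+N_{|D}).$$
By adjunction there are exact sequences
$$H_{k-1}(Y)\xrightarrow{\ s\ }H_k(Y)\xrightarrow{\ \rho_k\ }H_{k-1}(D),$$
and the restriction maps $\rho_k$ commute with multiplication by elements of $V$.

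The map $\rho_{m-1}$ is surjective. Indeed, $2m-5\ge1$, and for a general $D'\in|(2m-5)A|$ we have
$$(m-2)A+N\sim_\QQ\Delta+\tfrac12D+\tfrac12D'.$$
The right-hand side is a boundary whose support contains $D$, so Lemma \ref{lifting} applies with $M=(m-2)A+N$.

Now let $u\in H_m(Y)$. On $D$, the bundle $N_{|D}$ is $\QQ$-linearly equivalent to the boundary $\Delta_{|D}$. The bundle $A_{|D}$ is generated by the image of $V$, which has dimension at most $p-1$ since $s_{|D}=0$. As $m-1\ge p$, induction gives
$$\rho_m(u)=\sum_j s_jv_j,\qquad s_j\in V,\quad v_j\in H_{m-2}(D).$$
Choose $w_j\in H_{m-1}(Y)$ with $\rho_{m-1}(w_j)=v_j$. Then $u-\sum_js_jw_j$ lies in the kernel of $\rho_m$, so it equals $sw$ for some $w\in H_{m-1}(Y)$. Thus $u=sw+\sum_js_jw_j$.
\end{proof}

\section{Skoda-type division with multiplier ideals}

The theorem of Ein and Popa is Proposition \ref{division}, applied on a log-resolution.

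\begin{theorem}[\cite{ep} Theorem 4.1]\label{main}
On a smooth projective variety $X$ of dimension $n$, fix nonzero ideal sheaves $\fra,\frb$, line bundles $L,B$, and $\lambda\in\QQ_+$. Assume that $L\otimes\fra$ is generated by a subspace $V\subseteq H^0(X,L\otimes\fra)$, and that $B\otimes\frb^\lambda$ is nef and abundant. Set
$$\FF_k=\OO_X(K_X+kL+B)\otimes\JJ(\fra^k\cdot\frb^\lambda).$$
Then the cup product
$$V\otimes H^i(X,\FF_{m-1})\longrightarrow H^i(X,\FF_m)$$
is surjective for every $i\ge0$ and every $m\ge n+2$. The same holds for every $m\ge\dim V+1$.
\end{theorem}

\begin{proof}
Choose $f:Y\to X$ as in Lemma \ref{boundary}, and put $A=f^*L-E$ and $N=f^*B-[\lambda F]$. Then $N$ is $\QQ$-linearly equivalent to a boundary, and $V$, viewed as a subspace of $H^0(Y,A)$, generates $A$. By \eqref{local} and the projection formula, for all $k\ge0$ we have isomorphisms
$$H^i(X,\FF_k)\cong H^i(Y,K_Y+kA+N),$$
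compatible with multiplication by elements of $V$. Proposition \ref{division} now gives surjectivity for $m\ge\dim V+1$. This covers $m\ge n+2$ unless $\dim V>n+1$. In that case a general $(n+1)$-dimensional subspace of $V$ still generates $A$, because $\dim Y=n$, and we apply the proposition to this subspace.
\end{proof}

For trivial ideals, the theorem specializes to the following statement from \cite{ep}.

\begin{corollary}\label{free}
Let $X$ be smooth and projective of dimension $n$, with line bundles $L$ globally generated and $B$ nef and abundant. For each $i$, the graded module $\bigoplus_{m\ge0}H^i(X,K_X+mL+B)$ over $\operatorname{Sym}H^0(X,L)$ is generated in degrees at most $n+1$.
\end{corollary}

\begin{remark}
The bound $n+2$ cannot be lowered. For $X=\PP^n$, $L=\OO(1)$ and $B$ trivial, $H^0(K_X+(n+1)L)$ is nonzero while $H^0(K_X+nL)=0$. The proof shows where the bound comes from: there are at most $n$ restrictions to a nonempty divisor, each lowers $m$ by one, and the last still needs $m\ge3$ in order to lift.
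\end{remark}

\end{document}
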